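\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\ser}{\{\!\{X\}\!\}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title[The length of the first nonzero Melnikov function]{The length of the first nonzero Melnikov function is always bounded}
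\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a loop on a typical fiber of $F\in\C[x,y]$. For a polynomial deformation of $dF=0$, the first nonzero Melnikov function along $\gamma$ is a combination of iterated integrals. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera bounded its length by the orbit depth of $\gamma$, conjectured that this bound is optimal, and later found that the depth can be infinite.

We prove that for every $F$ and $\gamma$ the length has a \emph{finite} bound independent of the deformation. For real ovals there is a bound depending only on $\deg F$, but no absolute bound. We also disprove the optimality conjecture for every depth $3,4,\dots,\infty$. For $F=(x^2-1)(y^2-1)$, where the depth is infinite, the optimal bound is $3$. The main tool is a version of the Ritt--Raudenbush basis theorem that holds modulo all powers of a parameter at once.
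\end{abstract}
\maketitle

\section{Introduction and main results}

Let $F\in\C[x,y]$ be nonconstant, and consider a deformation
\begin{equation}\label{deformation}
dF+\sum_{i\ge1}\ep^i\eta_i=0
\end{equation}
with polynomial one-forms $\eta_i$. Fix a finite set $\Sigma\subset\C$ outside of which $F$ is a locally trivial fibration, a value $t_0\notin\Sigma$, and a loop $\gamma\in\pi_1=\pi_1(F^{-1}(t_0),p_0)$. In the coordinate $t=F$ on a transversal through $p_0$, the holonomy of \eqref{deformation} along $\gamma$ is either the identity or has the form
\[
t\mapsto t+\ep^\mu M_\mu(t)+O(\ep^{\mu+1}),\qquad M_\mu\not\equiv0 .
\]
The zeros of the \emph{first nonzero Melnikov function} $M_\mu$ control the limit cycles born from the loops $\gamma(t)\subset F^{-1}(t)$. This makes $M_\mu$ the basic object of the infinitesimal Hilbert 16th problem.

By the work of Fran\c coise \cite{F} and Gavrilov \cite{G}, $M_\mu$ can be expressed through iterated integrals $\int_{\gamma(t)}\omega_1\cdots\omega_j$ of polynomial one-forms with $j\le\mu$. The \emph{length} of $M_\mu$ is the least $\ell$ such that $M_\mu$ is a linear combination of such integrals with $1\le j\le\ell$. Here the coefficients are rational in $t$, and the base point of $\gamma(t)$ is algebraic in $t$. (If the typical fiber is disconnected, then $F=g(F_0)$ for polynomials $g$ and $F_0$, where $F_0$ has connected typical fiber. In that case ``rational'' will always mean rational in the value of $F_0$.) We write $\ell(F,\gamma)$ for the supremum of the length of $M_\mu$ over all deformations \eqref{deformation}. Neither $\mu$ nor the degrees of the $\eta_i$ are bounded, so it is not clear that $\ell(F,\gamma)$ is finite.

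Gavrilov and Iliev \cite{GI} found a topological condition under which $M_\mu$ is always an abelian integral. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite{MNOP1} extended this to the inequality $\ell(F,\gamma)\le\kappa$, where $\kappa$ is the orbit depth recalled below. They proved that their bound is attained when $\kappa\le2$, and conjectured that it is always finite and always optimal. In \cite{MNOP2} they showed that $\kappa=\infty$ for the ovals of $(x^2-1)(y^2-1)$. They constructed a deformation with $M_\mu$ of length $3$ for this example, and predicted that arbitrarily large lengths occur. More recently \cite{MNOP4} they applied the Ritt--Raudenbush theorem to deformations $dF+\ep\eta=0$. For $M_\mu$ their result says that, for each $k$, the length measured on the monodromy orbit is at most $\mu-k$ once $\mu$ is large enough. This still allows the length to grow with $\mu$.

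We show that $\ell(F,\gamma)$ is finite for all $F$ and $\gamma$, and that the orbit depth is not the optimal bound.

\subsection{Orbit depth and holonomy depth}
The group $\pi_1$ is free of finite rank, and it is a normal subgroup of $\pi_1(\C^2\setminus F^{-1}(\Sigma),p_0)$. Conjugation by the larger group is the monodromy action. The \emph{orbit} $\OO\subset\pi_1$ is the normal closure of $\gamma$ in the larger group. It does not change if $\Sigma$ is enlarged. Put $K=[\OO,\pi_1]$, $L_1=\pi_1$ and $L_{j+1}=[L_j,\pi_1]$. The \emph{orbit depth} of \cite{MNOP1} is
\[
\kappa=\inf\{j\ge1 : \OO\cap L_{j+1}\subset K\}.
\]

This definition does not take into account that holonomy acts on a one-dimensional transversal. The next one does. Let $\HH$ be the ring of holomorphic germs at $t_0$. Let $\GG$ be the group of formal maps $t\mapsto t+\sum_{i\ge1}\ep^if_i(t)$ with $f_i\in\HH$, under the product $PQ=Q\circ P$. The holonomy of \eqref{deformation} is a homomorphism $\pi_1\to\GG$. Write $v$ for the order in $\ep$, with $v(0)=\infty$. For any homomorphism $\rho:\pi_1\to\GG$ put
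\[
v_\rho(\sigma)=v\bigl(\rho(\sigma)(t)-t\bigr),\qquad v_\rho(A)=\min_{\sigma\in A}v_\rho(\sigma)\quad(A\subset\pi_1).
\]

\begin{definition}
The \emph{holonomy depth} $\nu$ of $\gamma$ is the infimum of the integers $j\ge1$ such that $v_\rho(\OO\cap L_{j+1})>v_\rho(\OO)$ for every homomorphism $\rho:\pi_1\to\GG$ that is nontrivial on $\OO$.
\end{definition}

Like $\kappa$, the number $\nu$ depends only on the pair of groups $(\pi_1,\OO)$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $F$ and $\gamma$ be arbitrary.
\begin{enumerate}
\item[(i)] The holonomy depth $\nu$ is finite, and $\nu\le\kappa$.
\item[(ii)] For every deformation \eqref{deformation}, $M_\mu$ is a base point independent combination of iterated integrals of length at most $\nu$, with rational coefficients having poles only over $\Sigma$. In particular,
\[
\ell(F,\gamma)\le\nu<\infty .
\]
\item[(iii)] There is an integer $N$, depending only on $(\pi_1,\OO)$, such that
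\[
v_\rho(\OO\cap L_j)\ge v_\rho(\OO)+j-N
\]
for all $j\ge1$ and all homomorphisms $\rho:\pi_1\to\GG$.
\end{enumerate}
\end{theorem}

Part (iii) also controls the later Melnikov functions. The one of order $j$ vanishes along all loops of $\OO\cap L_{j-k+1}$ as soon as $\mu\ge N+k$. So the threshold for $\mu$ whose existence is proved in \cite{MNOP4} can be taken linear in $k$.

The next theorem shows that the optimality proved in \cite{MNOP1} for $\kappa\le2$ extends to no other value of $\kappa$.

\begin{theorem}\label{notoptimal}\hfill
\begin{enumerate}
\item[(i)] Let $F=(x^2-1)(y^2-1)$ and let $\gamma$ be a real oval around the origin, so that $\kappa=\infty$. Then $\ell(F,\gamma)=\nu=3$.
\item[(ii)] Let $F=x(xy^2-1)^2(xy^2-4)^2$. For every integer $k\ge3$ there is a loop $\gamma$ with $\kappa=k$, with $\OO/K$ torsion-free, and with $\ell(F,\gamma)\le2$.
\end{enumerate}
\end{theorem}

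Part (i) also disproves the conjecture that $\ell(F,\gamma)$ is always $1$, $2$ or $\infty$, see \cite[Conjecture 1.1(ii)]{MNOP3}. A remark in \cite[Section 3.2]{MNOP2} announces, without proof, a deformation of length $4$ for the same example. By (i) there is none.

By an \emph{oval} of $F\in\R[x,y]$ we mean a compact component of $F^{-1}(t_0)\cap\R^2$ for a real $t_0\notin\Sigma$.

\begin{theorem}\label{ovals}
Let $\ell(d)$ be the supremum of $\ell(F,\gamma)$ over all real polynomials $F$ of degree at most $d$ and all their ovals $\gamma$. Then $\ell(d)<\infty$ for every $d$, and $\ell(d)\to\infty$ as $d\to\infty$.
\end{theorem}

The finiteness comes from a result in differential algebra. Let $\C\{Z_1,\dots,Z_n\}$ be the ring of differential polynomials, and let $\Bbbk$ be a differential field whose constants contain $\C$. We differentiate elements of $\Bbbk[[\ep]]$ coefficientwise.

\begin{theorem}\label{basis}
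Every set $\cS\subset\C\{Z_1,\dots,Z_n\}[[\ep]]$ has a finite subset $\cS_0$ such that
\[
\min_{f\in\cS}v(f(u))=\min_{f\in\cS_0}v(f(u))\qquad\text{for all }u\in\Bbbk[[\ep]]^n .
\]
\end{theorem}

For a fixed $\mu$, the Ritt--Raudenbush theorem shows that the congruences $f(u)\equiv0\bmod\ep^\mu$, $f\in\cS$, are equivalent to finitely many of them. Theorem~\ref{basis} says that one finite subsystem works for all $\mu$.

\begin{remark}\hfill
\begin{enumerate}
\item[(i)] The proof of Theorem~\ref{basis} is not effective, and we obtain no explicit upper estimate for $\nu$ or $\ell(d)$ in general.
\item[(ii)] The holonomy depth is sharp if the deformation may depend holomorphically on $F$, in the sense of Remark~\ref{sharp}. For polynomial deformations one can have $\ell(F,\gamma)<\nu$, see Remark~\ref{gap}.
\item[(iii)] As in \cite{MNOP1}, the forms $\eta_i$ have complex coefficients. We do not know whether the length is unbounded for real deformations along real ovals.
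\end{enumerate}
\end{remark}

\section{Sketch of the proof of Theorem \ref{main}}

Every element of $\GG$ is the time-one flow of a formal vector field on the transversal. The field attached to a loop is a universal differential series in the fields attached to the generators of $\pi_1$. This description, and the idea of applying a basis theorem to it, come from \cite{MNOP2,MNOP4}. For a loop in $\OO\cap L_j$ the series is divisible by $\ep^j$. We apply Theorem~\ref{basis} to all the quotients, and this gives (i) and (iii). Part (ii) then follows by adapting the rationality argument of \cite{GI,MNOP1}.

Most of the work lies in Theorem~\ref{basis}. If it fails, there is a family of points $u(\lambda)$ such that every finite subsystem fails at almost all of them, in the sense of an ultrafilter. We introduce \emph{tame} sets of families. In a tame set a single element has the least order, for almost all $\lambda$. It is enough to show that the ring generated by $u$ is tame. The classical basis theorems give tameness for families built from elements of $\Bbbk$ and powers of $\ep$. Other families are adjoined one at a time, beginning with solutions of differential equations of Hensel type. This step is modelled on Kaplansky's theory of immediate extensions of valued fields \cite{K1} and on its differential versions \cite{S,ADH}. We use no results from these theories.

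\section{Holonomy and vector fields on the transversal}\label{sec:holonomy}

An element $P\in\GG$ acts on $\HH[[\ep]]$ by $f\mapsto f\circ P$. The logarithm of this automorphism is a derivation $u\,\partial_t$ with $u\in\ep\HH[[\ep]]$, and every such $u$ occurs. The series $u$ and $P(t)-t$ have the same leading term. We identify $u\,\partial_t$ with $u$, so that
\[
[u,w]=uw'-u'w,\qquad v([u,w])\ge v(u)+v(w).
\]
The product in $\GG$ is given by the Baker--Campbell--Hausdorff formula.

Given $\rho:\pi_1\to\GG$, we write $u_\sigma$ for the logarithm of $\rho(\sigma)$. Thus $v_\rho(\sigma)=v(u_\sigma)$. For $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$ we have
\begin{equation}\label{commutator}
v_\rho([\sigma,\tau])=v([u_\sigma,u_\tau])\ge v_\rho(\sigma)+v_\rho(\tau).
\end{equation}
Indeed, every further term of $u_{[\sigma,\tau]}$ is obtained from $[u_\sigma,u_\tau]$ by taking brackets with $u_\sigma$ and $u_\tau$. In particular $v_\rho(L_j)\ge j$.

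Suppose that $\mu=v_\rho(\OO)$ is finite. For $\sigma\in\OO$ let $\MM(\sigma)\in\HH$ be the coefficient of $\ep^\mu$ in $u_\sigma$. The following lemma is essentially contained in \cite[Section 3]{MNOP1}.

\begin{lemma}\label{additive}
The map $\MM:\OO\to\HH$ is a homomorphism that vanishes on $K$. If $\rho$ is the holonomy of \eqref{deformation}, then $v_\rho(\OO)=v_\rho(\gamma)$ and $\MM(\gamma)=M_\mu$, and every $\MM(\sigma)$ is an integer combination of branches of $M_\mu$.
\end{lemma}

\begin{proof}
The first claim follows from the Baker--Campbell--Hausdorff formula and \eqref{commutator}. A change of base point or of transversal conjugates the holonomy by an element of $\GG$, which preserves its leading term. By analytic continuation, the holonomy along any monodromy image of $\gamma$ therefore has order $v_\rho(\gamma)$, and its leading coefficient is a branch of $M_\mu$. These images generate $\OO$.
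\end{proof}

Thus $\nu\le j$ means that $\MM$ vanishes on $\OO\cap L_{j+1}$ for every $\rho$, and we get $\nu\le\kappa$. More generally, $\nu\le j$ whenever the image of $\OO\cap L_{j+1}$ in $\OO/K$ is a torsion group.

\begin{remark}\label{sharp}
Let $\omega_1,\dots,\omega_n$ be polynomial forms giving a basis of $\operatorname{Hom}(\pi_1,\C)$. Adding $\ep^i\sum_l a_l(F)\omega_l$ with $a_l\in\HH$ to \eqref{deformation} changes the holonomy along $\sigma$ by $-\ep^i\sum_l a_l(t)\int_{\sigma(t)}\omega_l+O(\ep^{i+1})$. On free generators of $\pi_1$ these leading terms can be prescribed at will. So any homomorphism $\pi_1\to\GG$ agrees, to any given order, with the holonomy of such a deformation. For this wider class of deformations, $\nu$ is exactly the least $j\ge1$ such that $\MM$ always vanishes on $\OO\cap L_{j+1}$.
\end{remark}

\section{A uniform Ritt--Raudenbush theorem}\label{sec:basis}

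In this section we prove Theorem~\ref{basis}. We use two classical facts. The Ritt--Raudenbush theorem \cite{K2} says that every radical differential ideal of $\C\{Z_1,\dots,Z_n\}$ is the radical of a finitely generated differential ideal. Dickson's lemma says that any subset $E$ of a finitely generated commutative monoid $\Gamma$ is covered by finitely many sets $g+\Gamma$ with $g\in E$.

We may enlarge $\Bbbk$. So we assume that every nonzero linear differential operator with coefficients in $\Bbbk$ maps $\Bbbk$ onto itself.

\subsection{Tame sets}
Fix a set $\Lambda$ and an ultrafilter $\UU$ on it. Let $\V=\Bbbk[[\ep]]^\Lambda$ be the differential ring of all families of power series indexed by $\Lambda$. An \emph{exponent} is a function $m:\Lambda\to\N=\{0,1,\dots\}$. It defines an element $\ep^m\in\V$ with zero derivative. For $x\in\V$ the order $v(x)$ is a function on $\Lambda$.

Unless we say ``everywhere'', relations between orders and exponents are meant to hold \emph{almost everywhere}, that is, on a member of $\UU$. In this sense any two orders are comparable. We call $x$ a \emph{unit} if $v(x)=0$.

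For subsets $S,T\subset\V$ we write $S\preceq T$ if $S|_U\subset T|_U$ for some $U\in\UU$. It is essential that one $U$ serves for all elements of $S$. We denote by $\langle S\rangle$ the set of all sums $\sum_{j\ge0}\ep^jp_j$, where each $p_j$ lies in the differential $\C$-algebra generated by $S$. This is a differential ring, and $\langle\langle S\rangle\rangle=\langle S\rangle$. If $S\preceq T$, then $\langle S\rangle\preceq\langle T\rangle$.

\begin{definition}
A collection $\TT$ of subsets of $\V$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(T1)] If $S_1,S_2\in\TT$ and $S\preceq\langle S_1\cup S_2\rangle$, then $S\in\TT$.
\item[(T2)] $\{a\}\in\TT$ for every $a\in\Bbbk^\Lambda$, and $\{\ep^m\}\in\TT$ for every exponent $m$.
\item[(T3)] If $S\in\TT$, then either $S\preceq\{0\}$, or there are an exponent $c$, an element $s\in S$ and a set $T\in\TT$ such that $v(s)=c$ and $S\preceq\ep^cT$.
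\end{enumerate}
\end{definition}

Given $\TT$, we call its members \emph{tame}. An element $x$ is tame if $\{x\}$ is. A \emph{tame ring} is a tame set $R$ with $R=\langle R\rangle$. Any finitely many tame sets lie in a tame ring.

By (T1), tameness of a set depends only on its restriction to a member of $\UU$. In each argument we may therefore shrink $\Lambda$ to a member of $\UU$ finitely many times, and we often do so without comment. With this convention the axioms give:
\begin{equation}\label{divide}
\text{if $S$ is tame and $v(s)\ge m$ for each $s\in S$, then $\ep^{-m}S$ is tame.}
\end{equation}
Indeed, in (T3) we have $c\ge m$ and $\ep^{-m}S\preceq\ep^{c-m}T$.

\begin{proposition}\label{alltame}
There is an admissible collection for which every element of $\V$ is tame.
\end{proposition}

The proof takes up most of this section. We begin with a small admissible collection.

\begin{lemma}\label{start}
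Let $\TT_0$ consist of all sets $S$ such that $S\preceq\langle a_1,\dots,a_p,\ep^{m_1},\dots,\ep^{m_q}\rangle$ for finitely many $a_i\in\Bbbk^\Lambda$ and exponents $m_i$. Then $\TT_0$ is admissible.
\end{lemma}

\begin{proof}
Only (T3) needs a proof. Discard the exponents that vanish almost everywhere, and put $m_0=1$. After shrinking $\Lambda$ we may assume that $S$ is contained in the above ring and that the following hold.
\begin{enumerate}
\item[(a)] Each $m_i$ is at least $1$ everywhere.
\item[(b)] An integer linear relation among $m_0,\dots,m_q$ that holds almost everywhere holds everywhere.
\item[(c)] A differential polynomial over $\C$ that vanishes at $a=(a_1,\dots,a_p)$ almost everywhere vanishes at $a$ everywhere.
\end{enumerate}
We can achieve (b) because these relations form a finitely generated group. We can achieve (c) by the Ritt--Raudenbush theorem, because these polynomials form a radical differential ideal.

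Let $A\subset\Bbbk^\Lambda$ be the differential $\C$-algebra generated by $a$, and let $\Gamma\subset\N^\Lambda$ be the monoid generated by $m_0,\dots,m_q$. Each $s\in S$ is a power series in $\ep^{m_0},\dots,\ep^{m_q}$ over $A$. By (a), only finitely many monomials have a given exponent $g\in\Gamma$. So we can fix an expansion $s=\sum_{g\in\Gamma}s_g\ep^g$ with $s_g\in A$.

Let $E$ be the set of all $g$ such that $s_g\ne0$ for some $s\in S$. If $E$ is empty, then $S\subset\{0\}$. Otherwise $E\subset\bigcup_{i=1}^l(g_i+\Gamma)$ with distinct $g_i\in E$. By (b) the $g_i$ are distinct almost everywhere. After renumbering them and shrinking $\Lambda$, we have $g_i-g_1\ge1$ everywhere for $i>1$.

Now each $\ep^{-g_1}s$ is a power series over $A$, with constant term $s_{g_1}$, in the finitely many elements $\ep^{m_j}$ and $\ep^{g_i-g_1}$, $i>1$. Each of these has the form $\ep\cdot\ep^{m}$ for an exponent $m$. Grouping terms by degree, we see that $\ep^{-g_1}S\in\TT_0$. Finally, choose $s$ with $s_{g_1}\neq0$. By (c), $s_{g_1}$ is nonzero almost everywhere, so $v(s)=g_1$.
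\end{proof}

\subsection{Series with tame coefficients}
In this subsection and the next, $\TT$ is a fixed admissible collection. Let $X_0,X_1,\dots$ be variables standing for $X$ and its derivatives, and let $X^\alpha$ denote the monomials in them, of degree $|\alpha|$.

For a tame ring $R$, let $R\ser$ be the ring of series $f=\sum_\alpha f_\alpha X^\alpha$ such that, for each integer $j$, all but finitely many $f_\alpha$ lie in $\ep^jR$, and all of them lie in $R$. Equivalently, $f=\sum_j\ep^jp_j$ with polynomials $p_j\in R[X_0,X_1,\dots]$. For $x\in\V$ we obtain $f(x)$ by substituting $x^{(i)}$ for $X_i$. Then
\begin{equation}\label{lipschitz}
\langle R,x\rangle=\{f(x):f\in R\ser\},\qquad v(f(x)-f(y))\ge v(x-y).
\end{equation}
The inequality holds because differentiation does not lower the order. The divided partial derivatives $f^{[\alpha]}=\partial^\alpha f/\alpha!$ belong to $R\ser$. If $a,\ep^m\in R$, then so does
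\begin{equation}\label{taylor}
f(a+\ep^mX)=\sum_\alpha\ep^{m|\alpha|}f^{[\alpha]}(a)X^\alpha .
\end{equation}

\begin{lemma}\label{content}
Let $R$ be a tame ring and $\cS\subset R\ser$. Either all members of $\cS$ vanish on a common $U\in\UU$, or there are an exponent $c$ and a tame ring $R_1$ such that $\ep^{-c}\cS\subset R_1\ser$ and some member of $\ep^{-c}\cS$ has a unit coefficient.
\end{lemma}

\begin{proof}
Suppose the first case does not occur. By (T3), the coefficients of all members of $\cS$ have a least order $c$, and their quotients by $\ep^c$ form a tame set. We must check that the quotients still satisfy the decay condition.

Write $f_\alpha=\ep^{n(f,\alpha)}h_{f,\alpha}$ with $h_{f,\alpha}\in R$ and $n(f,\alpha)\in\N$, where $n(f,\alpha)\to\infty$ for each fixed $f$. By (T3), some $h_{f_0,\alpha_0}$ has the least order among all the $h_{f,\alpha}$. Put $n_0=n(f_0,\alpha_0)$. Then $v(\ep^{n_0}h_{f,\alpha})\ge c$ for all $f$ and $\alpha$. By \eqref{divide} there is a tame ring $R_1$ containing all $\ep^{-c}f_\alpha$ and all $\ep^{n_0-c}h_{f,\alpha}$. Whenever $n(f,\alpha)\ge n_0$ we have $\ep^{-c}f_\alpha\in\ep^{n(f,\alpha)-n_0}R_1$, as required.
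\end{proof}

A \emph{rescaling} of $x\in\V$ is a representation
\[
x=a+\ep^m\tilde x,\qquad a\text{ tame},\quad m\text{ an exponent},\quad v(\tilde x)>0 .
\]
We also call $\tilde x$ itself a rescaling of $x$. One always exists: take $m=0$ and let $a$ be the constant term of $x$. A rescaling of $\tilde x$ is a rescaling of $x$. If $x$ is not tame, neither is $\tilde x$.

We call a series \emph{regular of order $r\ge0$} if, for some tame ring $R$, it has the form
\begin{equation}\label{regular}
B=X_r+\sum_{i<r}b_iX_i+\ep C,\qquad b_i\in R,\quad C\in R\ser .
\end{equation}

\begin{lemma}\label{hensel}
Let $B$ be as in \eqref{regular}.
\begin{enumerate}
\item[(i)] For every $x\in\V$ there is $y\in\V$ with $B(y)=0$ and $v(y-x)\ge v(B(x))$.
\item[(ii)] If $B(y)=0$, then every element of $\langle R,y\rangle$ equals $f(y)$ for some $f\in R\ser$ involving only the variables $X_i$ with $i<r$.
\item[(iii)] If $B(y)=0$, then every rescaling of $y$ is a root of a regular series of order~$r$.
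\end{enumerate}
\end{lemma}

\begin{proof}
(i) We work at each point of $\Lambda$ separately. Let $L$ be the operator $\partial^r+\sum b_i\partial^i$ reduced modulo $\ep$. For $\xi\in\Bbbk$ and $j\ge0$ we have
\[
B(x+\ep^j\xi)\equiv B(x)+\ep^jL\xi \mod \ep^{j+1}.
\]
Take $j=v(B(x))$. Since $L$ is surjective, a suitable $\xi$ raises the order of $B(x)$. Repeating this step gives a sequence converging to the required root.

(ii) Put $D=R[y,\dots,y^{(r-1)}]$. Differentiating $B(y)=0$ shows, by induction on $j$, that $y^{(j)}\in D+\ep\langle R,y\rangle$. Hence $\langle R,y\rangle=D+\ep\langle R,y\rangle$. Iterating, we write any element of $\langle R,y\rangle$ as $\sum\ep^jd_j$ with $d_j\in D$.

(iii) Let $y=a+\ep^m\tilde y$. Then $\tilde y$ is a root of
\[
X_r+\sum_{i<r}b_iX_i+\ep\Bigl(\ep^{-m-1}B(a)+\ep^{-m}\bigl(C(a+\ep^mX)-C(a)\bigr)\Bigr).
\]
By \eqref{lipschitz} we have $v(B(a))\ge v(y-a)>m$. So this series is regular by \eqref{divide} and \eqref{taylor}.
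\end{proof}

\subsection{Adjoining one element}
For $x\in\V$, let $\TT[x]$ consist of all $S$ such that $S\preceq\langle R,\tilde x\rangle$ for some tame ring $R$ and some rescaling $\tilde x$ of $x$. This collection contains $\TT$ and $\{x\}$, and it contains $\TT[\tilde x]$ for every rescaling $\tilde x$.

It also satisfies (T1). Indeed, take two rescalings $x=a_i+\ep^{m_i}x_i$, $i=1,2$, with $m_1\le m_2$. Then $x_1=\ep^{-m_1}(a_2-a_1)+\ep^{m_2-m_1}x_2$, and the first summand is tame by \eqref{divide}. So $\{x_1\}\preceq\langle R,x_2\rangle$ for a tame ring $R$.

The next lemma deals with (T3).

\begin{lemma}\label{key}
Let $0\le r\le\infty$, and assume that all roots in $\V$ of all regular series of order less than $r$ are tame. Let $x$ be an element that is not tame. Let $R$ be a tame ring, and let $\cS\subset R\ser$ involve only the variables $X_i$ with $i<r$. Then the set $\cS(x)=\{f(x):f\in\cS\}$ satisfies the conclusion of \textup{(T3)} in $\TT[x]$.
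\end{lemma}

\begin{proof}
For tame $a$, the order $v(x-a)$ is finite, because $x$ is not tame. The leading term of $x-a$ is tame by (T1) and (T2), and adding it to $a$ raises the order. Thus
\begin{equation}\label{nomax}
\text{the orders $v(x-a)$, for tame $a$, have no largest element.}
\end{equation}

For each rescaling $x=a+\ep^m\tilde x$, apply Lemma~\ref{content} to the set of series $f(a+\ep^mX)$, $f\in\cS$. If its first case ever occurs, then $\cS(x)\preceq\{0\}$ and we are done. Otherwise this set equals $\ep^c\tilde{\cS}$ as in the lemma. Let the \emph{multiplicity} of the rescaling be the least degree of a monomial that has a unit coefficient in some member of $\tilde{\cS}$.

Choose a rescaling of the smallest multiplicity $d$, and replace $x$ and $\cS$ by $\tilde x$ and $\tilde{\cS}$. Now $v(x)>0$, some $f\in\cS$ has a unit coefficient $f_\alpha$ with $|\alpha|=d$, and every rescaling of $x$ has multiplicity at least $d$. Statement \eqref{nomax} holds for the new $x$ too. If $d=0$, then $f(x)$ is a unit, and (T3) holds. We assume $d\ge1$ and derive a contradiction.

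Write $X^\alpha=X^\beta X_i$ and put $g=f^{[\beta]}$. The coefficient of $X_i$ in $g$ is a unit. Consider any rescaling $x=a+\ep^m\tilde x$, with its exponent $c$ from Lemma~\ref{content}. Its multiplicity is at least $d$. So in \eqref{taylor} the coefficients of degree less than $d$ have order greater than $c$, and $c$ is the order of a coefficient of degree at least $d$ of some rescaled member of $\cS$. It follows that
\[
(d-1)m+v(g(a))>c\ge dm .
\]
Hence $v(g(a))>m$, and $v(g(x))>m$ by \eqref{lipschitz}. If $a$ is tame and $v(x-a)\ge1$, we can take $m=v(x-a)-1$. Therefore
\begin{equation}\label{almostroot}
v(g(x))\ge v(x-a)\qquad\text{for every tame }a .
\end{equation}

Now choose a rescaling $x=a+\ep\tilde x$ with $m=1$, and put $B=\ep^{-1}g(a+\ep X)$. The constant term of $B$ has positive order, because $v(g(a))>1$. By \eqref{taylor}, the terms of degree at least two form a multiple of $\ep$. The coefficient of $X_i$ is a unit, because $v(a)>0$. Only finitely many coefficients are units, so there is a largest $r'$ such that the coefficient of $X_{r'}$ is a unit, and $r'<r$. Let $b\in\Bbbk^\Lambda$ be the reduction of this coefficient modulo $\ep$. Applying \eqref{divide} to finitely many coefficients, we see that $b^{-1}B$ is regular of order $r'$.

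By Lemma~\ref{hensel}(i), $B$ has a root $\tilde y$ with $v(\tilde x-\tilde y)\ge v(g(x))-1$. This root is tame by assumption. So $y=a+\ep\tilde y$ is tame, and $v(x-y)\ge v(g(x))$. Together with \eqref{almostroot}, this contradicts \eqref{nomax}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{alltame}]
The union of a chain of admissible collections is admissible. By Lemma~\ref{start} and Zorn's lemma there is a maximal admissible collection $\TT$.

We first show that all roots of regular series are tame. If not, let $r$ be the least order of a regular series with a root $y$ that is not tame. Let $S\in\TT[y]$, say $S\preceq\langle R,\tilde y\rangle$. By Lemma~\ref{hensel}(iii), after enlarging $R$, the element $\tilde y$ is a root of a regular series of order $r$ over $R$. By Lemma~\ref{hensel}(ii), $S$ coincides on a member of $\UU$ with $\cS(\tilde y)$, where $\cS\subset R\ser$ involves only the $X_i$ with $i<r$. By Lemma~\ref{key}, $S$ satisfies (T3) in $\TT[\tilde y]\subset\TT[y]$. Thus $\TT[y]$ is admissible and strictly larger than $\TT$, a contradiction.

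Now suppose that some $x\in\V$ is not tame. By \eqref{lipschitz} and Lemma~\ref{key} with $r=\infty$, the collection $\TT[x]$ is admissible. This again contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
Let $\Lambda$ be the set of finite subsets of $\cS$. If the theorem fails, then for each $\lambda\in\Lambda$ there is $u(\lambda)\in\Bbbk[[\ep]]^n$ with
\begin{equation}\label{bad}
\min_{f\in\cS}v\bigl(f(u(\lambda))\bigr)<\min_{f\in\lambda}v\bigl(f(u(\lambda))\bigr).
\end{equation}
Choose an ultrafilter $\UU$ containing all the sets $\{\lambda:f\in\lambda\}$, $f\in\cS$, and take the collection given by Proposition~\ref{alltame}. The set $\{f(u):f\in\cS\}$ lies in $\langle u_1,\dots,u_n\rangle$, so it is tame. By (T3) there are $f_0\in\cS$ and $U\in\UU$ such that, for every $\lambda\in U$, the left side of \eqref{bad} equals $v(f_0(u(\lambda)))$. Some $\lambda\in U$ contains $f_0$, and for this $\lambda$ inequality \eqref{bad} is false.
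\end{proof}

\section{Iterated integrals and the proof of Theorem \ref{main}}\label{sec:integrals}

A multivalued holomorphic function on the complement of a finite subset of $\C$ is of \emph{Nilsson class} if its branches span a finite-dimensional space and have moderate growth at the punctures and at infinity. These functions form a ring containing the algebraic functions. We use two known facts, in which the base point is algebraic in $t$.
\begin{enumerate}
\item[(N1)] Iterated integrals of polynomial forms along a continuous family of loops $\sigma(t)\subset F^{-1}(t)$ are of Nilsson class, see \cite{G,BN} and \cite[Lemma 6.1]{MNOP1}.
\item[(N2)] $M_\mu$ is a finite combination of such integrals with algebraic coefficients. This is the outcome of Fran\c coise's recursion, see \cite{F,G,MNOP1}.
\end{enumerate}

A single-valued quotient $h=f/g$ of two functions of Nilsson class is rational. Indeed, near a puncture $z=0$ write $f$ and $g$ as finite sums of terms $z^a\log^jz$, $0\le\operatorname{Re}a<1$, with meromorphic coefficients. These terms are linearly independent over the single-valued functions. So $h$ is a quotient of two such coefficients, and it is meromorphic at the puncture.

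\subsection{Upper bounds for the length}
When $N$ is the orbit depth, the next statement is proved in \cite{MNOP1}. We follow the same plan, but assume the vanishing only for the given deformation.

\begin{proposition}\label{upper}
Suppose that, for a deformation \eqref{deformation}, $\MM$ vanishes on $\OO\cap L_{N+1}$. Then $M_\mu$ is a base point independent combination of iterated integrals of length at most $N$, with rational coefficients having poles only over $\Sigma$.
\end{proposition}

\begin{proof}
We assume that the typical fiber is connected. Otherwise the same argument applies to the fibration by $F_0$.

Fix $t_1\notin\Sigma$ and polynomial forms $\omega_1,\dots,\omega_n$ giving a basis of $H^1(F^{-1}(t_1),\C)$. The square of their period determinant is single-valued, hence rational. So they give a basis for all $t$ outside a finite set $\Sigma'\supset\Sigma$ that does not contain $t_1$.

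Let $\mathfrak g$ be the free nilpotent complex Lie algebra of class $N$ on $Y_1,\dots,Y_n$. To a path $\sigma$ in a fiber, Chen \cite{C} attaches the element
\[
II(\sigma)=1+\sum_{1\le j\le N}\ \sum_{i_1,\dots,i_j}\Bigl(\int_\sigma\omega_{i_1}\cdots\omega_{i_j}\Bigr)Y_{i_1}\cdots Y_{i_j}\ \in\exp\mathfrak g .
\]
It is homotopy invariant and multiplicative. By the shuffle relations, each coordinate of $\log II(\sigma)$ is a combination, with constant coefficients, of iterated integrals of length at most $N$.

Let $t\notin\Sigma'$ and $p\in F^{-1}(t)$. The map $\log II$ takes free generators of $\pi_1(F^{-1}(t),p)$ to free generators of $\mathfrak g$, because the period matrix is invertible. So $II$ identifies $\exp\mathfrak g$ with the complex Malcev completion of $\pi_1(F^{-1}(t),p)/L_{N+1}$.

Transport $\OO$ to a subgroup $\OO_p$ of $\pi_1(F^{-1}(t),p)$. It does not depend on the path used. For $\sigma\in\OO_p$ let $\MM_p(\sigma)$ be the value at $t$ of the coefficient of $\ep^\mu$ in the holonomy along $\sigma$. By analytic continuation, $\MM_p$ is a conjugation invariant homomorphism $\OO_p\to\C$ that vanishes on $\OO_p\cap L_{N+1}$. By Malcev's theory \cite[Chapter II]{R}, the span $\mathfrak o_p$ of $\log II(\OO_p)$ is the complex Malcev algebra of $\OO_p/(\OO_p\cap L_{N+1})$, and there is a unique linear form $\varphi_p$ on $\mathfrak o_p$ with
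\[
\MM_p=\varphi_p\circ\log II .
\]

The pair $(\mathfrak o_p,\varphi_p)$ is invariant under conjugation by $II(\pi_1(F^{-1}(t),p))$. This group is Zariski dense in $\exp\mathfrak g$, so the pair is invariant under all of $\exp\mathfrak g$. Moving $p$ along a path in the fiber conjugates $II$ by an element of $\exp\mathfrak g$ and preserves $\MM_p$. Hence the pair depends only on $t$, and we denote it by $(\mathfrak o_t,\varphi_t)$.

Choose linear forms $l_1,\dots,l_q$ on $\mathfrak g$ that restrict to a basis of $\mathfrak o_{t_1}^*$. Choose loops $\sigma_1,\dots,\sigma_q$ of the orbit whose logarithms form a basis of $\mathfrak o_{t_1}$. After transport they give a basis of every $\mathfrak o_t$. Then $\varphi_t=\sum_ic_i(t)\,l_i|_{\mathfrak o_t}$ for generic $t$, where the $c_i$ solve the linear system
\[
\sum_ic_i(t)\,l_i\bigl(\log II(\sigma_j(t))\bigr)=\MM(\sigma_j)(t),\qquad j=1,\dots,q .
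\]
The $c_i$ are holomorphic at $t_1$. They are single-valued, since they are determined by $(\mathfrak o_t,\varphi_t)$. By Cramer's rule, (N1), (N2) and Lemma~\ref{additive}, they are quotients of functions of Nilsson class. So they are rational, and for any choice of base point
\[
M_\mu(t)=\sum_ic_i(t)\,l_i\bigl(\log II(\gamma(t))\bigr).
\]

Finally, consider the polynomials $Q(t)$ such that $QM_\mu$ is a base point independent combination of iterated integrals of length at most $N$ with polynomial coefficients. They form an ideal. As $t_1\notin\Sigma$ was arbitrary, the generator of this ideal has no zeros outside $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g_1,\dots,g_n$ be free generators of $\pi_1$. For a homomorphism $\rho:\pi_1\to\GG$ write $u_{g_i}=\ep w_i$ with $w_i\in\HH[[\ep]]$. If $\sigma\in L_j$, the Baker--Campbell--Hausdorff formula gives
\[
u_\sigma=\sum_{d\ge j}\ep^d\,Q_{\sigma,d}(w_1,\dots,w_n).
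\]
Here $Q_{\sigma,d}$ is a homogeneous Lie polynomial of degree $d$ that depends only on the word $\sigma$. Since $[u,w]=uw'-u'w$, we can regard it as a differential polynomial. Put
\[
f_{\sigma,j}=\sum_{d\ge j}\ep^{d-j}Q_{\sigma,d}\in\C\{Z_1,\dots,Z_n\}[[\ep]],
\]
so that $v(f_{\sigma,j}(w))=v_\rho(\sigma)-j$.

Apply Theorem~\ref{basis} to the set of all $f_{\sigma,j}$ with $j\ge1$ and $\sigma\in\OO\cap L_j$, taking for $\Bbbk$ the field of fractions of $\HH$. We get finitely many pairs $(\sigma_i,j_i)$, independent of $\rho$. Let $N=\max j_i$. For every $\rho$ and every $\sigma\in\OO\cap L_j$,
\[
v_\rho(\sigma)-j\ge\min_i\bigl(v_\rho(\sigma_i)-j_i\bigr)\ge v_\rho(\OO)-N .
\]
This proves (iii). Taking $j=N+1$ gives $\nu\le N$, and we saw in Section~\ref{sec:holonomy} that $\nu\le\kappa$. This proves (i). Part (ii) is Proposition~\ref{upper} with $\nu$ in place of $N$.
\end{proof}

\subsection{Lower bounds for the length}
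In the examples we need to exclude all shorter expressions for $M_\mu$. We do this with the local monodromy.

\begin{lemma}\label{lower}
Let $f$ be a combination, with algebraic coefficients, of iterated integrals of length at most $\ell$ along $\gamma(t)$, with an algebraic base point. Let $\Mon$ denote analytic continuation along a loop that goes to a point near $c\in\C$, turns once around $c$ and comes back the same way. Then there is an integer $e\ge1$ such that $\Mon^{en}f$ is a polynomial in $n\in\Z$ of degree at most $\ell$.
\end{lemma}

\begin{proof}
We use the stable reduction theorem and the Picard--Lefschetz description of its monodromy \cite[Chapter X]{ACG}. After a base change $t-c=s^e$, the coefficients become single-valued, and the family of compactified fibers, marked with the punctures and the base point, acquires a nodal model. Its monodromy is a product of powers of Dehn twists along disjoint curves avoiding the marked points. Hence
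\[
\Mon^{en}\gamma=\alpha_0\beta_1^n\alpha_1\cdots\beta_q^n\alpha_q
\]
for fixed paths $\alpha_i$ and loops $\beta_i$. Form the series $II$ with the one-forms that occur in $f$. It is multiplicative, and $II(\beta_i^n)=\exp(n\log II(\beta_i))$. So the terms of degree at most $\ell$ of $II(\Mon^{en}\gamma)$ are polynomials in $n$ of degree at most $\ell$.
\end{proof}

\section{Proof of Theorem \ref{ovals}}

\subsection{Finiteness of $\ell(d)$}
For nonconstant $F$, let $\Sigma_F$ be the set of all limits of $F(z_i)$ over sequences $z_i\in\C^2$ with $(1+|z_i|)\,|dF(z_i)|\to0$. This set is finite, and $F$ is a locally trivial fibration over its complement, see \cite{JK}. Moving an oval slightly, we may assume that it lies over some $t_0\notin\Sigma_F$.

By the Tarski--Seidenberg theorem, the triples
\[
\C^2\setminus F^{-1}(\Sigma_F)\ \supset\ F^{-1}(t_0)\ \supset\ F^{-1}(t_0)\cap\R^2
\]
form a semialgebraic family as $F$ ranges over the nonconstant real polynomials of degree at most $d$ and $t_0$ over $\R\setminus\Sigma_F$. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, such a family contains finitely many homeomorphism types of triples. Each triple has finitely many ovals, and the triple and the oval determine $(\pi_1,\OO)$ up to isomorphism. So $\nu$ takes finitely many values, and $\ell(d)<\infty$ by Theorem~\ref{main}.

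\subsection{Ovals with long Melnikov functions}
Let $H=y^2+x^3-3x$. On the curve $H=0$, let $\alpha$ and $\beta$ be the loops lying over the segments $[0,\sqrt3]$ and $[-\sqrt3,0]$ of the $x$-axis, both based at the origin. They vanish at the critical values $-2$ and $2$ respectively, and they intersect once.

\begin{lemma}\label{realize}
For every word $\sigma$ in $\alpha$ and $\beta$ there is a polynomial map $\Phi:\C^2\to\C^2$ such that $F=H\circ\Phi$ has real coefficients and, for small real $t$, has an oval $\gamma(t)$ whose image under $\Phi$ is freely homotopic to $\sigma(t)$ in $H^{-1}(t)$.
\end{lemma}

\begin{proof}
We first construct a polynomial map $\Psi:\R^3\to\C^2$ along which $H$ is real. For $(s,a,b)\in\R^3$ put $x_2=-\frac23ab$, $w=\frac13x_2^2$, $U=1-\frac s2$, $V=\frac s2$, and
\[
x_1=s+wUV,\qquad P=s+1-wV^2,\qquad Q=s-1-wU^2 .
\]
Then
\[
x_1^2-PQ=1+w\bigl(s(U+V)^2+U^2-V^2\bigr)=1+w .
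\]
Let $\Psi=(x_1+ix_2,\ aP+ibQ)$. We have
\[
\operatorname{Im}(H\circ\Psi)=2abPQ+3x_2(x_1^2-1-w)=PQ\,(2ab+3x_2)=0 .
\]
So $G=H\circ\Psi$ is a real polynomial.

On the plane $b=0$ we have $\Psi=(s,a(s+1))$, and on the plane $a=0$ we have $\Psi=(s,ib(s-1))$. Hence $\alpha$ lifts to a loop in the first plane, and $\beta$ lifts to a loop in the second. Both lifts pass through the origin and lie in the surface $\{G=0,\ \nabla G\ne0\}$. This surface therefore contains a smooth loop $c(\theta)$ such that $\Psi\circ c$ is homotopic to $\sigma$.

Define $\phi_0(re^{i\theta})=c(\theta)+(r-1)\nabla G(c(\theta))$ on a thin closed annulus around the unit circle of $\R^2$. The function $G\circ\phi_0$ vanishes on the circle and has positive radial derivative. Let $\phi:\R^2\to\R^3$ be a polynomial map sufficiently $C^1$-close to $\phi_0$ on the annulus. Then the small levels of $F=G\circ\phi$ contain ovals close to the circle. Their images under $\Phi=\Psi\circ\phi$ are uniformly close to $\Psi\circ c$, and so lie in the required homotopy class.
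\end{proof}

Fix $j\ge1$, and let $\sigma=[\beta,[\beta,\dots,[\beta,\alpha]\dots]]$ with $j+1$ entries $\beta$. Take $\Phi$, $F$ and $\gamma$ from Lemma~\ref{realize}. The deformation $dF+\ep\,\Phi^*(y\,dx)=0$ is the pull-back of $dH+\ep y\,dx=0$. So its holonomy along $\gamma$ is conjugate to the holonomy of the latter along $\sigma$. Put $A=\int_{\alpha(t)}y\,dx$ and $B=\int_{\beta(t)}y\,dx$. Since $u_\alpha=-\ep A+\cdots$ and $u_\beta=-\ep B+\cdots$, we get
\[
u_\sigma=\pm\ep^{j+2}(\ad B)^jW+O(\ep^{j+3}),\qquad W=[B,A].
\]

At $t=-2$ the function $A$ is holomorphic and has a simple zero, since it is an area around a Morse minimum. With suitable orientations, the Picard--Lefschetz formula gives $B=\frac1{2\pi i}A\log(t+2)+B_0$ with $B_0$ holomorphic. Moreover
\[
B_0(-2)=\pm2i\int_{-2}^1\sqrt{x^3-3x+2}\;dx\ne0 .
\]
It follows that $W$ is holomorphic at $-2$, with $W(-2)=A'(-2)B_0(-2)\ne0$.

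After $n$ turns around $-2$, the function $(\ad B)^jW$ becomes $(\ad(B+nA))^jW$. The coefficient of $n^j$ is $(\ad A)^jW$, whose value at $-2$ is $(-A'(-2))^jW(-2)\neq0$. Hence $M_\mu=\pm(\ad B)^jW$, and its length is at least $j$ by Lemma~\ref{lower}. Since $j$ is arbitrary, $\ell(d)\to\infty$. \qed

\section{Examples and the proof of Theorem \ref{notoptimal}}

\subsection{Two pairs of parallel lines}
Let $F=(x^2-1)(y^2-1)$, so that $\Sigma=\{0,1\}$. We recall the monodromy from \cite[Section 2]{MNOP2}. The group $\pi_1$ is freely generated by the oval $\gamma$ and by four loops $\delta_0,\dots,\delta_3$ vanishing at the corners of the square. The monodromy around $1$ fixes $\gamma$ and takes $\delta_i$ to $\gamma\delta_i$. The monodromy around $0$ is
\[
\Mon_0:\quad\gamma\mapsto\delta_0\delta_1\delta_2\delta_3\gamma,\qquad
\delta_i\mapsto(\delta_0\cdots\delta_{i-1})\,\delta_i\,(\delta_0\cdots\delta_{i-1})^{-1}.
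\]
By induction,
\begin{equation}\label{rn}
\Mon_0^n(\gamma)=r_n\gamma,\qquad r_n=\delta_0^n\delta_1^n\delta_2^n\delta_3^n,\qquad n\in\Z .
\end{equation}
The normal subgroup generated by $\gamma$ and the $r_n$ is invariant under both monodromies and their inverses. Hence it equals $\OO$.

For a homomorphism $\rho:\pi_1\to\GG$ put $A_i=u_{\delta_i}$ and $R(s)=e^{sA_0}e^{sA_1}e^{sA_2}e^{sA_3}$. Then $\frac{dR}{ds}R^{-1}=\Ad(e^{sA_0}e^{sA_1})\sum_{j\ge0}E_js^j/j!$, where
\begin{equation}\label{Ej}
E_j=(-\ad A_1)^j(A_0+A_1)+(\ad A_2)^j(A_2+A_3).
\end{equation}
Modulo any power of $\ep$, $R(s)$ is polynomial in $s$. So for an integer $\mu\ge1$, we have $v_\rho(r_n)\ge\mu$ for all $n$ if and only if $v(E_j)\ge\mu$ for all $j$. In that case
\begin{equation}\label{urn}
u_{r_n}\equiv\sum_{j\ge0}\frac{n^{j+1}}{(j+1)!}E_j\mod\ep^{\mu+1}.
\end{equation}

\begin{lemma}\label{cubic}
For every $\rho$ that is nontrivial on $\OO$, $\MM(r_n)$ is a polynomial in $n$ of degree at most $3$ without constant term.
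\end{lemma}

\begin{proof}
Let $\mu=v_\rho(\OO)$. Put $a=A_1+A_2$, $z_j=(\ad A_2)^j(A_2+A_3)$ and $w_j=[a,z_j]$. By \eqref{Ej},
\[
w_j=E_{j+1}+[A_1,E_j]\equiv E_{j+1}\mod\ep^{\mu+1}.
\]
So $v(w_j)\ge\mu$ for all $j$. By \eqref{urn} it is enough to show that $v(w_j)>\mu$ for $j\ge2$.

We may assume $z_0\ne0$. Since the transversal is one-dimensional, $z_j=\theta_jz_0$, where $\theta_j$ is a series in $\ep$ with meromorphic coefficients. We have
\[
\theta_1=A_2\,z_0'/z_0-A_2',\qquad\theta_{j+1}=A_2\theta_j'+\theta_1\theta_j .
\]
Thus $v(\theta_1)\ge1$, and by induction $v(\theta_j)\ge j$ and $v(\theta_j')\ge v(\theta_1')+j-1$ for $j\ge1$. On the other hand,
\[
w_j=az_0\theta_j'+\theta_jw_0 .
\]
For $j=1$ this gives $v(az_0\theta_1')\ge\mu$. For any $j\ge1$ it then gives $v(w_j)\ge\mu+j-1$.
\end{proof}

\begin{lemma}\label{moments}
Let $1\le q\le3$ and $\sigma\in\OO\cap L_{q+1}$. Write $\sigma\equiv\gamma^e\prod_nr_n^{c_n}$ modulo $K$. Then $e=0$, and $\sum_nc_nn^i=0$ for $1\le i\le q$.
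\end{lemma}

\begin{proof}
Passing to homology gives $e=0$. Define $\rho_1,\rho_2,\rho_3$ by $u_\gamma=0$ and by letting $(A_0,\dots,A_3)$ be, respectively,
\[
\ep(1,0,0,0),\qquad\ep(1,t,-1,-t),\qquad\ep(t^2-2,\,1-t^2,\,t^2,\,1-t^2).
\]
In each case $E_j$ is a multiple of $\ep^{j+1}$. The first nonzero $E_j$ is, respectively, $E_0=\ep$, $E_1=2\ep^2$ and $E_2=-2\ep^3$. By \eqref{urn}, $v_{\rho_i}(\OO)=i$, and for $\rho_i$ we have $\MM(r_n)=C_in^i$ with a constant $C_i\neq0$. If $i\le q$, then $v_{\rho_i}(\sigma)\ge q+1>i$, so $\MM(\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notoptimal}(i)]
By Lemmas~\ref{cubic} and~\ref{moments}, $\MM$ vanishes on $\OO\cap L_4$ for every $\rho$. Hence $\ell(F,\gamma)\le\nu\le3$.

The matching example is taken from \cite[Section 3]{MNOP2}. It is shown there that the deformation
\[
dF+\ep\Bigl((F^2+2F)\frac{dx}{x+1}+F\frac{dy}{y-1}+(F^2+F)\frac{dx}{x-1}\Bigr)=0
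\]
has $\mu=3$, and that $\MM$ does not vanish on $\OO\cap L_3$. This deformation is polynomial, since each denominator divides $F$. By Lemma~\ref{moments} with $q=2$, the polynomial $\MM(r_n)$ has degree exactly $3$. By \eqref{rn}, $\Mon_0^nM_3=M_3+\MM(r_n)$. So the length of $M_3$ is at least $3$ by Lemma~\ref{lower}.
\end{proof}

\subsection{Loops of finite orbit depth}
Let $F=x\,p(xy^2)^2$ with $p(z)=(z-1)(z-4)$. For $t\ne0$, the function $\zeta=\sqrt t\,y/p(xy^2)$ identifies $F^{-1}(t)$ with $\C\setminus\{\pm1,\pm2\}$. The inverse map is
\[
x=t/p(\zeta^2)^2,\qquad y=\zeta\,p(\zeta^2)/\sqrt t .
\]
So we can take $\Sigma=\{0\}$. We use the line $y=0$ as the transversal, so that the base point is $\zeta=0$. The monodromy around $t=0$ is the involution $\iota:\zeta\mapsto-\zeta$.

Let $g$ and $h$ be standard loops around $1$ and $2$ in the right half-plane. Then $\pi_1$ is freely generated by $g$, $h$, $\bar g=\iota(g)$ and $\bar h=\iota(h)$. For $k\ge3$ put
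\[
\sigma=\bigl[g\bar g,\,[h,[h,\dots,[h,g\bar g^{-1}]\dots]]\bigr],\qquad\gamma=[g,\bar g]\,\sigma,
\]
with $k-2$ entries $h$. Then $\sigma\in L_k$. Since $\iota([g,\bar g])=[g,\bar g]^{-1}$, the loop
\[
\tau=\iota(\gamma)\gamma=[g,\bar g]^{-1}\,\iota(\sigma)\,[g,\bar g]\,\sigma
\]
lies in $\OO\cap L_k$.

\begin{proof}[Proof of Theorem~\ref{notoptimal}(ii)]
The abelian group $\OO/K$ is generated by $\gamma$ and $\tau$. We have $K\subset L_3$, and $\gamma$ has infinite order in $L_2/L_3$. Therefore
\begin{equation}\label{OL3}
\text{$\OO\cap L_3$ is generated by $K$ and $\tau$.}
\end{equation}

We first compute $\kappa$. Let $e_{ij}$, $0\le i,j\le k$, be the matrix units. Define a unitriangular representation $\chi$ of $\pi_1$ by
\begin{gather*}
\chi(g)=1+e_{01}+e_{k-1,k},\qquad\chi(\bar g)=1+e_{01}-e_{k-1,k},\\
\chi(h)=1+\sum_{i=1}^{k-2}e_{i,i+1},\qquad\chi(\bar h)=1 .
\end{gather*}
The matrices $\chi(g)$ and $\chi(\bar g)$ commute, $\chi(\sigma)=1+4e_{0k}$, and $\chi(\iota(\sigma))=1$. So $\chi(\gamma)=\chi(\tau)=1+4e_{0k}$, which is central and of infinite order. Thus $\chi$ kills $K$ and $L_{k+1}$, but no nonzero power of $\tau$. With \eqref{OL3}, this shows that $\OO\cap L_{k+1}\subset K$, that $\tau\notin K$, and that $\OO/K\cong\Z^2$. In particular $\kappa=k$.

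Now let $\rho$ be the holonomy of a deformation \eqref{deformation}. Put $a=u_g+u_{\bar g}$ and $b=u_g-u_{\bar g}$. We have
\[
[u_g,u_{\bar g}]=[u_g,a]=-[u_g,b]=-\tfrac12[a,b].
\]
So the Baker--Campbell--Hausdorff formula gives $v_\rho(g\bar g)=v(a)$ and $v_\rho(g\bar g^{-1})=v(b)$. If $a=0$ or $b=0$, the holonomy along $\gamma$ is trivial. Assume that both are nonzero.

Analytic continuation around $t=0$ exchanges $u_g$ and $u_{\bar g}$. It therefore fixes $a$ and changes the sign of $b$. So the ratio of their leading coefficients is not constant, and the Wronskian of these coefficients is nonzero. By \eqref{commutator},
\[
v_\rho([g,\bar g])=v(a)+v(b),\qquad v_\rho(\iota(\sigma))=v_\rho(\sigma)\ge v(a)+v(b)+k-2 .
\]
Hence $\mu=v(a)+v(b)$ and $v_\rho(\tau)>\mu$. By \eqref{OL3}, $\MM$ vanishes on $\OO\cap L_3$. Proposition~\ref{upper} now gives $\ell(F,\gamma)\le2$.
\end{proof}

\begin{remark}\label{gap}
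In this example $\nu=k$. Indeed, define $\rho$ by $u_{\bar g}=u_{\bar h}=0$, $u_h=\ep$ and $u_g=\ep t^{k-2}$. Then $\rho(\gamma)=\rho(\tau)\neq1$, so $v_\rho(\OO\cap L_k)=v_\rho(\OO)$. The two parts of Theorem~\ref{notoptimal} thus have different causes. In (i) the length drops because the transversal is one-dimensional. In (ii) one also needs the holonomy to be compatible with analytic continuation in $t$.
\end{remark}

\end{document}
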